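\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\ld{\underline{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Hitting time statistics for observations: sharp conditions on mixing and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the visits of an observation $f:X\to\R^N$ of a dynamical system to small balls
around a typical value, where the image measure has lower dimension $d$. If correlations
decay like $n^{-p}$ with $p>\frac12+\frac1d$, we obtain a compound Poisson law along a set
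of radii of density one, and along all radii if $N=1$ or the image measure is absolutely
continuous. Nothing is assumed about annuli or periodicity, and the exponent is optimal.
For rapidly mixing systems the law holds along all radii as soon as
$d>\lfloor (N-1)/2\rfloor$, and this bound is optimal too. We apply these results to random
dynamical systems.
\end{abstract}

\maketitle

\section{Introduction}

The record of an experiment is seldom an orbit of a dynamical system $(X,T,\mu)$. More
often it is a sequence of measurements $f(x),f(Tx),\dots$, where $f:X\to\R^N$ is an
observation, and one wishes to know how long it takes for a given reading to appear within
a given precision. Even when $\mu$ is well understood, little may be known about the
geometry of $f_*\mu$. It is therefore desirable to have limit laws which depend only on the
speed of mixing and on the dimension of this measure.

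Quantitative recurrence for observations goes back to Boshernitzan \cite{Bo}, and Rousseau
and Saussol \cite{RS} identified the recurrence rates with the local dimensions of $f_*\mu$
for rapidly mixing systems. Rousseau \cite{R} then proved an exponential law for hitting and
return times at typical points of positive dimension. His theorem has three hypotheses:
super-polynomial decay of correlations, a bound on the measure of thin annuli, and
aperiodicity. Each of them has been relaxed in particular settings.

Polynomial decay has been treated for systems with additional structure. P\`ene and Saussol
\cite{PS} obtained a Poisson law for Young towers with polynomial tails, under an annulus
condition. Haydn and Yang \cite{HY} replaced the tower by distortion and contraction
assumptions. For an absolutely continuous measure in dimension $d$, they require a decay
$n^{-p}$ with $p>1+1/d$. In the other direction, Galatolo, Rousseau and Saussol \cite{GRS}
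found polynomially mixing skew products without an exponential law.

Annuli were studied by Pawelec, Urba\'nski and Zdunik \cite{PUZ}. For a class of
exponentially mixing systems they proved the exponential law along a very large set of
radii, and along all radii for conformal iterated function systems. For the same class,
Buczolich and Seuret \cite{BuS} obtained all radii when the lower dimension of the measure
exceeds $N-1$, or is at least $0.89$ in the Euclidean plane. As for periodicity, Caby,
Faranda, Vaienti and Yiou \cite{CFVY} showed by spectral methods that an observation can
create clusters of visits, and Haydn and Vaienti \cite{HV} described compound Poisson limits
for general target sets.

The purpose of this paper is to determine how much of the three hypotheses is needed. We
show that the critical rate of mixing in dimension $d$ is $n^{-1/2-1/d}$, so that for $d>2$
the correlations need not even be summable. We show that for rapidly mixing systems the
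annulus hypothesis can be deleted in dimension $d>\lfloor (N-1)/2\rfloor$, which covers every
positive dimension in the plane, and that for $N\ge3$ the law can fail at
$d=\lfloor (N-1)/2\rfloor$. Aperiodicity can always be deleted, and the limit is then an
explicit compound Poisson process.

These results are stated in Section~\ref{sec:obs} and proved in Sections~\ref{sec:proof}
and~\ref{sec:opt}. Random dynamical systems are considered in Section~\ref{sec:rds}, with the
proof in Section~\ref{sec:proofrds}.

\section{Compound Poisson law for observations of dynamical systems}\label{sec:obs}

Throughout, $X$ is a metric space, $T:X\to X$ is a Borel map preserving a Borel probability
measure $\mu$, and $f:X\to\R^N$ is measurable. Expectations and covariances refer to $\mu$.
We write
\[\nu=f_*\mu,\qquad Y_n=f\circ T^n,\qquad \F_n=\sigma(Y_i:i\ge n).\]
Balls are open and Euclidean, and are empty if the radius is not positive. For $y$ in the
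support of $\nu$ we put
\[B_r=B(y,r),\qquad m_r=\nu(B_r),\qquad \mu_r=\mu(\,\cdot\mid f^{-1}B_r),\qquad
\ld(y)=\liminf_{r\to0}\frac{\log m_r}{\log r}.\]

\begin{definition}
The hitting time of $B_r$ and the point process of visits to $B_r$ are
\[\tau_r=\inf\{n\ge1:Y_n\in B_r\},\qquad
\mathcal N_r=\sum_{n\ge1}1_{B_r}(Y_n)\,\delta_{nm_r}.\]
The number of exact returns and its conditional law are
\[K=\#\{n\ge1:Y_n=Y_0\},\qquad q_k(y)=\mu(K=k\mid f=y)\quad(k\ge0).\]
We call the observation aperiodic if $K=0$ almost everywhere.
\end{definition}

Let $\|\cdot\|_{Lip}$ be the sum of the supremum norm and the Lipschitz constant.

\begin{definition}
The system has decay of correlations of order $p$ if there is $C$ such that
\[|\Cov(\psi,\varphi\circ T^n)|\le Cn^{-p}\|\psi\|_{Lip}\|\varphi\|_\infty\]
for all $n\ge1$, all bounded Lipschitz $\psi:X\to\R$ and all bounded measurable
$\varphi:X\to\R$. The decay is super-polynomial if it is of every order.
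\end{definition}

Our starting point is the following result.

\begin{theorem}[\cite{R}]\label{th:R}
Suppose that the decay of correlations is super-polynomial and that $f$ is Lipschitz and
aperiodic. Suppose that for $\nu$-almost every $y$ there are $a>0$ and $b\ge0$ with
\begin{equation}\label{eq:I}
\nu(B_r\setminus B_{r-\rho})\le r^{-b}\rho^a\qquad\text{for all small $r$ and all }0<\rho<r.
\end{equation}
Then, for $\nu$-almost every $y$ with $\ld(y)>0$, both $\mu(\tau_r>t/m_r)$ and
$\mu_r(\tau_r>t/m_r)$ tend to $e^{-t}$ as $r\to0$.
\end{theorem}

We say that hypothesis $(H_p)$ holds if at least one of the following is true:
\begin{enumerate}[a)]
\item the system has decay of correlations of order $p$ and $f$ is Lipschitz;
\item $f$ is aperiodic and
$|\Cov(\phi(Y_0),\Psi)|\le Cn^{-p}\|\phi\|_{Lip}\|\Psi\|_\infty$ for all $n\ge1$, all bounded
Lipschitz $\phi:\R^N\to\R$ and all bounded $\F_n$-measurable $\Psi$.
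\end{enumerate}
The second alternative is intended for random systems. By a set of radii we mean a subset of
$(0,1]$ accumulating at $0$.

\begin{definition}
The compound Poisson law holds at $y$ along a set of radii $\mathcal R$ if
$q_0(y)\ge q_1(y)\ge\cdots$, $\sum_kq_k(y)=1$, and, as $r\to0$ in $\mathcal R$,
\[\mathcal N_r\Longrightarrow\Pi_y\ \text{ under }\mu,\qquad
\mathcal N_r\Longrightarrow K_y\delta_0+\Pi_y\ \text{ under }\mu_r.\]
The convergence is in distribution for the vague topology on $[0,\infty)$. Here
$\Pi_y=\sum_{k\ge1}k\,\Pi_{y,k}$, where $\Pi_{y,k}$ is a Poisson process of intensity
$q_{k-1}(y)-q_k(y)$, the variable $K_y$ has law $(q_k(y))_{k\ge0}$, and
$K_y,\Pi_{y,1},\Pi_{y,2},\dots$ are independent.
\end{definition}

In this case $q_0(y)>0$ is the extremal index: for every $t>0$,
\begin{equation}\label{eq:exp}
\mu\Big(\tau_r>\frac t{m_r}\Big)\to e^{-q_0(y)t},\qquad
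\mu_r\Big(\tau_r>\frac t{m_r}\Big)\to q_0(y)e^{-q_0(y)t}.
\end{equation}
For an aperiodic observation both limit processes are standard Poisson processes, and both
limits in \eqref{eq:exp} are $e^{-t}$.

Given $\beta>0$, we call a set of radii $\mathcal R$ \emph{$\beta$-thin at $y$} if
\[\nu\big(B_r\setminus B_{r-m_r^\beta}\big)=o(m_r)\qquad\text{as }r\to0\text{ in }\mathcal R.\]
Finally, let
\[\kappa=\Big\lfloor\frac{N-1}2\Big\rfloor.\]
We can now state the main theorem.

\begin{theorem}\label{th:main}
Assume $(H_p)$. For $\nu$-almost every $y$ such that $\ld(y)>0$ and
\begin{equation}\label{eq:p}
p>\frac12+\frac1{\ld(y)},
\end{equation}
the compound Poisson law holds at $y$:
\begin{enumerate}[(i)]
\item along every set of radii which is $\beta$-thin at $y$ for some $\beta<p-\frac12$;
\item along a set of radii $\mathcal R_y$ such that
$\mathrm{Leb}(\mathcal R_y\cap(0,r))/r\to1$ as $r\to0$;
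\item along all radii, if $N=1$ or if $\nu$ is absolutely continuous;
\item along all radii, if $\ld(y)>\kappa$ and
$\displaystyle p>\frac12+\frac{(\kappa+2)(\kappa+3)}{\ld(y)-\kappa}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that the decay of correlations is super-polynomial and that $f$ is Lipschitz. The
compound Poisson law holds along all radii at $\nu$-almost every $y$ with $\ld(y)>\kappa$.
The same is true at $\nu$-almost every $y$ with $\ld(y)>0$ at which \eqref{eq:I} holds.
\end{corollary}

The corollary contains Theorem~\ref{th:R} and shows that \eqref{eq:I} is superfluous there
when $N\le2$. It applies, for instance, to the coding map of any planar self-affine measure
of positive dimension, whatever the overlaps. For an example with clusters, take the shift on
$[0,1]^\N$ with the product Lebesgue measure and the metric $\sum_i2^{-i}|x_i-x_i'|$, and let
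$f(x)=\max(x_0,x_1)$. Then $q_0(y)=1-y/2$ and $q_1(y)=y/2$.

The next two theorems show that neither the exponent in \eqref{eq:p} nor the number $\kappa$
can be lowered. A measure is called $d$-regular if $\nu(B(y,r))\asymp r^d$ uniformly for $y$
in its support and $r\le1$. Note that $3/8>e^{-1}$.

\begin{theorem}\label{th:rate}
Let $N\ge1$ and $0<d\le N$. There are a system with decay of correlations of every order
$p<\frac12+\frac1d$ and an aperiodic Lipschitz observation $f:X\to\R^N$ with the following
properties. The measure $\nu$ is $d$-regular, and is Lebesgue measure on $[0,1]^N$ if $d=N$.
For $\nu$-almost every $y$ there are arbitrarily small $s>0$ such that
\[\mu(\tau_r>1/m_r)\ge3/8\qquad\text{for all }r\in[s,2s].\]
In particular the exponential law fails along every set of radii of density one.
\end{theorem}

\begin{theorem}\label{th:dim}
Let $N\ge3$. There are a Bernoulli shift with exponential decay of correlations and an
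aperiodic Lipschitz observation $f:X\to\R^N$ such that $\nu$ is $\kappa$-regular and
\[\limsup_{r\to0}\mu(\tau_r>1/m_r)\ge3/8\qquad\text{for $\nu$-almost every }y.\]
\end{theorem}

\begin{remark}
As in \cite{R} and \cite{PUZ}, decay against all bounded functions is a hypothesis for
non-invertible systems. Our theorem therefore does not replace the results of \cite{PS,HY}
on invertible maps. Additional structure, such as a tower, can also make slower mixing
sufficient. We do not decide the case of equality in \eqref{eq:p}, and we do not claim that
the condition on $p$ in (iv) is optimal.
\end{remark}

\section{Poisson law for random dynamical systems}\label{sec:rds}

A random orbit is an observation of a skew product. This point of view, developed in
\cite{RS,MR,R}, turns Theorem~\ref{th:main} into an annealed limit law. For quenched laws,
under geometric assumptions, see \cite{HRY}.

\subsection{Statement of the result}
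Let $\vartheta$ be a transformation of a metric space $\Omega$ preserving a Borel probability
$\P$, and let $(T_\omega)_{\omega\in\Omega}$ be maps of a Borel set $M\subset\R^N$. Assume
that $S(\omega,x)=(\vartheta\omega,T_\omega x)$ is measurable and preserves a probability
$\mu$ with marginals $\P$ and $\nu$. Put
$T^n_\omega=T_{\vartheta^{n-1}\omega}\circ\dots\circ T_\omega$. The system is
\emph{random-aperiodic} if, $\mu$-almost surely, $T_\omega^nx\ne x$ for all $n\ge1$. It is
\emph{i.i.d.}\ if the maps $T_{\vartheta^n\omega}$, $n\ge0$, are chosen independently and
$\mu=\P\otimes\nu$.

\begin{theorem}\label{th:rds}
Suppose that the system is random-aperiodic and that
\[\Big|\int\psi(x)\varphi(S^n(\omega,x))\,d\mu-\int\psi\,d\nu\int\varphi\,d\mu\Big|
\le Cn^{-p}\|\psi\|_{Lip}\|\varphi\|_\infty\]
for all $n\ge1$, all bounded Lipschitz $\psi$ on $M$ and all bounded measurable $\varphi$ on
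$\Omega\times M$. In the i.i.d.\ case it suffices to assume this for $\varphi$ independent of
$\omega$. Then, for $\nu$-almost every $y$ with $\ld(y)>0$ satisfying \eqref{eq:p}, the
process
\[\sum_{n\ge1}1_{B_r}(T^n_\omega x)\,\delta_{n\nu(B_r)}\]
converges to the standard Poisson process, under $\mu$ and under
$\mu(\,\cdot\mid\Omega\times B_r)$, in each of the cases (i)--(iv) of
Theorem~\ref{th:main}.
\end{theorem}

For random-aperiodic i.i.d.\ maps of an interval with an absolutely continuous stationary
measure, any order $p>3/2$ is thus enough. The corresponding theorem of \cite{R} requires
every order.

\subsection{Random expanding maps with singular measures}
Let $M=[0,1)^2$ and
\[T_\omega(x_1,x_2)=(2^{a(\omega)}x_1,2^{b(\omega)}x_2)\bmod1,\]
where $a,b$ are measurable with positive integer values and the base is arbitrary. Let
$\nu=\nu_1\otimes\nu_2$, where the binary digits are i.i.d.\ and non-constant under each
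$\nu_i$, and let $\mu=\P\otimes\nu$. For fixed $\omega$, the point $T^n_\omega x$ is
independent of the first $n$ digits of $x$, which gives exponential decay. Each $T_\omega^n$
has finitely many fixed points, which gives random-aperiodicity. The dimension of $\nu$ is
positive, though it can be arbitrarily small. By (iv), the Poisson law holds along all radii
at $\nu$-almost every point.

\section{Proof of the compound Poisson law for observations}\label{sec:proof}

As in \cite{HSV,CC,R}, we have to control short returns and to decouple a visit from the
distant future. The gain comes from applying the decay of correlations to many balls at once,
with random signs.

We assume $(H_p)$ with $p>1/2$, and we let $W$ be the set of points of the support of $\nu$
with $\ld(y)>0$ which satisfy \eqref{eq:p}. Two general facts will be used. The first is the
differentiation theorem \cite[Corollary 2.14]{Ma}: for $u\in L^1(\mu)$,
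\begin{equation}\label{eq:diff}
\lim_{r\to0}\int u\,d\mu_r=\E(u\mid f=y)\qquad\text{for $\nu$-almost every }y.
\end{equation}
(One passes from closed to open balls by increasing limits.) The second is due to Barreira
and Saussol \cite{BaS}, see also \cite[Proposition 3.1]{PUZ}: for any Borel probability $\nu$
on $\R^N$, $\nu$-almost every $y$ and every $\eps>0$,
\begin{equation}\label{eq:BS}
m_{2r}\le r^{-\eps}m_r\qquad\text{for all small }r.
\end{equation}
If $y\in W$, then $m_r\le r^{\ld(y)/2}$ for small $r$. Hence, for almost every $y\in W$ and
every $\eta>0$,
\begin{equation}\label{eq:doub}
m_{8r}\le m_r^{1-\eta}
\end{equation}
for all small $r$.

\subsection{A square function estimate}
Let $\mathcal C$ be the set of bounded Lipschitz functions on $X$ in case a) of $(H_p)$, and
the set of constant functions in case b). In both cases $1\in\mathcal C$, and each
$1_{\{K=k\}}$ is an $L^1(\mu)$ limit of elements of $\mathcal C$. For $\chi\in\mathcal C$ and
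a bounded Lipschitz $\phi:\R^N\to\R$, put
\[D^\chi_n\phi=\E\big(\chi\,\phi(Y_0)\mid\F_n\big)-\E\big(\chi\,\phi(Y_0)\big).\]
The norm $\|D_n^\chi\phi\|_1$ is non-increasing in $n$. Testing $(H_p)$ against the sign of
$D^\chi_n\phi$ gives
\begin{equation}\label{eq:D}
\|D_n^\chi\phi\|_1\le C_\chi n^{-p}\|\phi\|_{Lip}.
\end{equation}

\begin{lemma}\label{lem:sq}
Let $\Lambda\ge1$, and let $\phi_i:\R^N\to[0,1]$ be countably many $\Lambda$-Lipschitz
functions, at most $J$ of which are non-zero at any point. Then
\[\E\Big(\sum_i|D_n^\chi\phi_i|^2\Big)^{1/2}\le6C_\chi J\Lambda n^{-p}.\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the family is finite. For any signs
$\eps_i=\pm1$, the function $\sum\eps_i\phi_i$ is bounded by $J$. It is
$2J\Lambda$-Lipschitz, because at most $2J$ terms contribute to the difference of its values
at two points. Thus \eqref{eq:D} gives
\[\E\Big|\sum_i\eps_iD^\chi_n\phi_i\Big|\le3C_\chi J\Lambda n^{-p}.\]
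Now average over independent uniform signs and apply, at each point of $X$, Khintchine's
inequality $(\sum a_i^2)^{1/2}\le2\,\E_\eps|\sum\eps_ia_i|$.
\end{proof}

\subsection{Short returns}

\begin{lemma}\label{lem:short}
Let $\eta>0$. At $\mu$-almost every point of $f^{-1}W$, for all large $n$,
\begin{equation}\label{eq:short}
\nu\big(B(Y_0,3|Y_n-Y_0|)\big)>n^{-1-\eta}.
\end{equation}
In particular $K<\infty$ almost everywhere on $f^{-1}W$.
\end{lemma}

\begin{proof}
It suffices to work on the set $\{\ld(Y_0)>d\}$ for a fixed $d>0$ with $p>1/2+1/d$. The
statement becomes stronger when $\eta$ decreases, so we may assume that $p>1/2+(1+\eta)/d$.
For $L\in\{2,4,8,\dots\}$ define
\[s(z)=\sup\{s\ge0:\nu(B(z,s))\le L^{-1-\eta}\},\qquad \sigma=L^{-(1+\eta)/d},\qquad
U=\{z:s(z)\ge\sigma\}.\]
The function $s$ is finite and $1$-Lipschitz, and $\nu(B(z,s(z)))\le L^{-1-\eta}$. A point
$z$ with $\ld(z)>d$ lies in $U$ for all large $L$.

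Take a maximal family of points $z_i\in U$ such that the balls $B(z_i,s_i/20)$ are disjoint,
where $s_i=s(z_i)$. For each $z\in U$ there is $i$ with
$20|z-z_i|<s(z)+s_i\le2s_i+|z-z_i|$, and so
\begin{equation}\label{eq:cover}
|z-z_i|<s_i/8,\qquad s(z)<9s_i/8.
\end{equation}
The balls $B(z_i,s_i/2)$ have multiplicity at most $J=60^N$. Indeed, if $z$ lies in such a
ball then $2s(z)/3<s_i<2s(z)$, so the corresponding balls $B(z_i,s(z)/30)$ are disjoint and
contained in $B(z,2s(z))$.

Let $\phi_i:\R^N\to[0,1]$ be $(4/\sigma)$-Lipschitz, equal to $1$ on $B(z_i,s_i/4)$ and to
$0$ outside $B(z_i,s_i/2)$. Let $\Psi_i$ be the indicator of the event that
$Y_n\in B(z_i,s_i/2)$ for some $n\in[L,2L)$. Then $\Psi_i$ is $\F_L$-measurable,
$\E\Psi_i\le L^{-\eta}$, and $\sum_i\Psi_i^2\le JL$ everywhere. Consider
\[E_L=\{Y_0\in U\text{ and }3|Y_n-Y_0|\le s(Y_0)\text{ for some }n\in[L,2L)\}.\]
By \eqref{eq:cover}, $1_{E_L}\le\sum_i\phi_i(Y_0)\Psi_i$. The Cauchy--Schwarz inequality in
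$i$ and Lemma~\ref{lem:sq} give
\begin{align*}
\mu(E_L)&\le\sum_i\E\phi_i(Y_0)\,\E\Psi_i+\E\sum_i\Psi_i\,|D^1_L\phi_i|\\
&\le JL^{-\eta}+\sqrt{JL}\;\E\Big(\sum_i|D^1_L\phi_i|^2\Big)^{1/2}
\le JL^{-\eta}+CL^{\frac12+\frac{1+\eta}d-p}.
\end{align*}
This is summable over dyadic $L$. By the Borel--Cantelli lemma, almost surely on
$\{\ld(Y_0)>d\}$ we have $3|Y_n-Y_0|>s(Y_0)$ for all large $L$ and all $n\in[L,2L)$. By the
definition of $s$, this implies \eqref{eq:short}.
\end{proof}

\subsection{Decoupling}
Fix $0<\beta<p-1/2$, and then $0<\eta<1/2$ so small that
\begin{equation}\label{eq:eta}
2p(1-2\eta)>1+2\beta+3\eta.
\end{equation}
With a ball $B(y,r)$ of positive measure we associate a gap and a cut-off function:
\[g_r=\lfloor m_r^{-1+2\eta}\rfloor,\qquad
\phi_{y,r}(z)=\min\big(1,m_r^{-\beta}(r-|z-y|)_+\big).\]

\begin{lemma}\label{lem:dec}
Let $\chi\in\mathcal C$. For $\nu$-almost every $y\in W$ and all small $r$,
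\[\|D^\chi_{g_r}\phi_{y,r}\|_1\le m_r^{1+\eta}.\]
\end{lemma}

\begin{proof}
Call a ball $B(y,r)$ with $r\le1$ \emph{$j$-bad} if $2^{-j-1}<m_r\le2^{-j}$, if
\eqref{eq:doub} holds, and if the inequality of the lemma fails. Let
$\phi_1,\dots,\phi_l$ be the cut-off functions of $l$ disjoint $j$-bad balls. Their gaps are
at least $n=\lfloor2^{j(1-2\eta)}\rfloor$. By Lemma~\ref{lem:sq} with $J=1$,
\[l\,2^{-(j+1)(1+\eta)}\le\sum_{i=1}^l\|D^\chi_n\phi_i\|_1
\le\sqrt l\;\E\Big(\sum_{i=1}^l|D^\chi_n\phi_i|^2\Big)^{1/2}
\le C\sqrt l\;2^{j\beta-jp(1-2\eta)}.\]
Hence $l\le C2^{j(2+2\eta+2\beta-2p(1-2\eta))}$.

By the $5r$-covering lemma, there is a disjoint family of $j$-bad balls whose five-fold
enlargements cover all the $j$-bad balls. By \eqref{eq:doub}, the union of these enlargements
has measure at most
\[C2^{j(2+2\eta+2\beta-2p(1-2\eta))}\,2^{-j(1-\eta)}=C2^{j(1+2\beta+3\eta-2p(1-2\eta))}.\]
This is summable by \eqref{eq:eta}, so almost every $y$ is the centre of a $j$-bad ball for
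only finitely many $j$. For almost every $y\in W$ we have $m_r\to0$, and \eqref{eq:doub} holds
for small $r$. The lemma follows.
\end{proof}

We now pass to the conditional measures $\mu_r$. The use of density points for this purpose
comes from \cite{S,PS,R}.

\begin{lemma}\label{lem:loc}
For $\nu$-almost every $y\in W$ the following statements hold.
\begin{enumerate}[(1)]
\item The sequence $(q_k(y))$ is non-increasing with sum $1$, and $\mu_r(K=k)\to q_k(y)$ for
each $k$.
\item $\mu_r\big(\sum_{n=1}^{g_r}1_{B_r}(Y_n)\ne K\big)\to0$ as $r\to0$.
\item If $\mathcal R$ is $\beta$-thin at $y$, then for each $k$, as $r\to0$ in $\mathcal R$,
\[\sup_\Psi\Big|\int1_{\{K=k\}}\Psi\,d\mu_r-q_k(y)\,\E\Psi\Big|\to0,\]
where the supremum is over $\F_{g_r}$-measurable $\Psi$ with $|\Psi|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum is $1$ by Lemma~\ref{lem:short}, and the convergence follows from
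\eqref{eq:diff}. For a Borel set $H\subset\R^N$, let $E_n$ be the part of
$\{f\in H,K=k+1\}$ on which the first exact return occurs at time $n$. For $1\le n\le l$, the
set $T^{-(l-n)}E_n$ is contained in $T^{-l}\{f\in H,K=k\}$. On this set, $l-n$ is the last
time before $l$ at which the observation equals $Y_l$. These sets are therefore disjoint.
Letting $l\to\infty$, we get $\mu(f\in H,K=k+1)\le\mu(f\in H,K=k)$. Thus $q_{k+1}\le q_k$
almost everywhere.

(2) Let $G_j$ be the set on which $Y_n\ne Y_0$ for all $n>j$, and on which \eqref{eq:short}
holds for every $n\ge1$ with $0<|Y_n-Y_0|<1/j$. These sets increase with $j$, and by
Lemma~\ref{lem:short} they cover almost all of $f^{-1}W$. By \eqref{eq:diff},
$\lim_j\lim_{r\to0}\mu_r(G_j)=1$ for almost every $y\in W$.

Fix $j$, and take $r$ so small that $2r<1/j$, $g_r\ge j$ and \eqref{eq:doub} holds. On
$G_j\cap f^{-1}B_r$, all $K$ exact returns are visits to $B_r$ at times at most $g_r$. Any
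other time $n\ge1$ with $Y_n\in B_r$ satisfies
\[n^{-1-\eta}<\nu(B(Y_0,6r))\le m_{8r}\le m_r^{1-\eta},\]
so that $n>m_r^{-1+2\eta}\ge g_r$. This proves (2).

(3) For each $k$, choose $\chi_j\in\mathcal C$ converging to $1_{\{K=k\}}$ in $L^1(\mu)$.
Put $e_j(y)=\E(|\chi_j-1_{\{K=k\}}|\mid f=y)$. Then $\inf_je_j(y)=0$ almost everywhere. Take
such a $y$ at which \eqref{eq:diff} holds for every $|\chi_j-1_{\{K=k\}}|$ and
Lemma~\ref{lem:dec} holds for every $\chi_j$. For $\Psi$ as in the statement,
\begin{align*}
\big|\Cov\big(1_{\{K=k\}}1_{B_r}(Y_0),\Psi\big)\big|
&\le\|D_{g_r}^{\chi_j}\phi_{y,r}\|_1
+2\big\|1_{\{K=k\}}1_{B_r}(Y_0)-\chi_j\phi_{y,r}(Y_0)\big\|_1\\
&\le m_r^{1+\eta}+2\nu\big(B_r\setminus B_{r-m_r^\beta}\big)+2m_r\big(e_j(y)+o(1)\big).
\end{align*}
Divide by $m_r$, let $r\to0$ in $\mathcal R$, and take the infimum over $j$. Together with
(1), this gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
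A $\beta$-thin set remains thin when $\beta$ increases, so it is enough to treat each
rational $\beta\in(0,p-1/2)$. Let $y$ be as in Lemma~\ref{lem:loc}, and let $r\to0$ in a set
which is $\beta$-thin at $y$. Write $m=m_r$, $g=g_r$, $q_k=q_k(y)$, $I_i=1_{B_r}(Y_i)$ and
$Q(z)=\sum_kq_kz^k$. Note that $gm\le m^{2\eta}\to0$.

Let $h\ge0$ be continuous with compact support in $[0,\infty)$, let $\omega_h$ be its modulus
of continuity, and put $h_n=h(nm)$. For $n\ge0$ set
\[V_n=\exp\Big(-\sum_{i\ge1}h_{n+i}I_i\Big),\qquad
V_n'=\exp\Big(-\sum_{i>g}h_{n+i}I_i\Big),\qquad u_n=\E V_n.\]
Then $V_0=\exp(-\int h\,d\mathcal N_r)$ and $|\E V'_n-u_n|\le gm$. On the event
$\{I_1+\dots+I_g=K=k\}$ we have $|V_n-e^{-kh_n}V_n'|\le k\,\omega_h(gm)$. We apply
Lemma~\ref{lem:loc} with $\Psi=V_n'$ to each $k\le k_0$, and use
$\mu_r(K>k_0)\to\sum_{k>k_0}q_k$. Since $k_0$ is arbitrary,
\begin{equation}\label{eq:key}
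\int V_n\,d\mu_r=Q(e^{-h_n})\,u_n+o(1)\qquad\text{uniformly in }n\ge0.
\end{equation}

Let $\gamma=(1-e^{-h})Q(e^{-h})$. This is a continuous function with compact support and
values in $[0,1]$. Since $V_{n-1}=(e^{-h_nI_0}V_n)\circ T$, invariance and \eqref{eq:key} give
\[u_{n-1}=u_n-m(1-e^{-h_n})\int V_n\,d\mu_r=\big(1-m\gamma(nm)\big)u_n+o(m),\]
uniformly in $n\ge1$. Moreover $u_n=1$ once $nm$ is beyond the support of $h$. Iterating
$O(1/m)$ times, we find
\[u_0=\prod_{n\ge1}\big(1-m\gamma(nm)\big)+o(1)\longrightarrow
\exp\Big(-\int_0^\infty\gamma(t)\,dt\Big).\]
Because $(1-z)Q(z)=\sum_{k\ge1}(q_{k-1}-q_k)(1-z^k)$, this limit is the Laplace functional of
$\Pi_y$. By \eqref{eq:key} with $n=0$, the limit under $\mu_r$ has the additional factor
$Q(e^{-h(0)})$, which is the Laplace functional of $K_y\delta_0$. Convergence of Laplace
functionals for all such $h$ is equivalent to convergence in distribution
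\cite[Theorem 16.16]{Ka}.
\end{proof}

\subsection{The measure of annuli}
To prove the other parts of the theorem we must exhibit thin sets of radii. The next lemma is
a measure-theoretic form of the counting argument of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST}. In the plane, intersections of annuli were used for the same purpose in
\cite{BuS}. Write $S(y,r,\rho)=\{z:\big||z-y|-r\big|<\rho\}$.

\begin{lemma}\label{lem:ann}
Let $N\ge2$ and $d>\kappa$. Let $\lambda$ be a compactly supported measure on $\R^N$ of mass
at most $1$, with $\lambda(B(z,s))\le C_0s^d$ for all $z$ and $s$. Put
\[M_\rho(y)=\sup_{0<r\le1}\lambda(S(y,r,\rho)),\qquad
a=\frac{d-\kappa}{(\kappa+2)(\kappa+3)}.\]
Then $\int M_\rho\,d\lambda\le C\rho^a$ for $0<\rho\le1$. Consequently, for $\lambda$-almost
every $y$ and every $a'<a$, we have $M_\rho(y)=O(\rho^{a'})$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Constants may depend on $N$, $d$, $C_0$ and the diameter of the support. Let
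$\sigma=\rho^{1/(\kappa+3)}$. Suppose that $\Sigma$ is an affine subspace, or a sphere of
radius at most $2$, of dimension at most $\kappa$. Covering by $O(\sigma^{-\kappa})$ balls of
radius $\sigma$ shows that
\begin{equation}\label{eq:nbhd}
\lambda\{z:\operatorname{dist}(z,\Sigma)\le C\sigma\}\le C'\sigma^{d-\kappa}.
\end{equation}

By lower semicontinuity, the supremum defining $M_\rho$ may be taken over rational $r$. We
can thus choose $r(y)$ measurably so that $S_y=S(y,r(y),\rho)$ has measure at least
$M_\rho(y)/2$. By Fubini's theorem and H\"older's inequality,
\begin{align}
\Big(\frac12\int M_\rho\,d\lambda\Big)^{\kappa+2}
&\le\int\big(\lambda\{y:z\in S_y\}\big)^{\kappa+2}\,d\lambda(z)\notag\\
&=\int\lambda(S_{y_0}\cap\dots\cap S_{y_{\kappa+1}})\,
d\lambda(y_0)\cdots d\lambda(y_{\kappa+1}).\label{eq:KST}
\end{align}
By \eqref{eq:nbhd}, the tuples in which some $y_i$, $i\ge1$, is within $\sigma$ of the affine
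hull of $y_0,\dots,y_{i-1}$ contribute $O(\sigma^{d-\kappa})$.

Consider any other tuple in the support. The vectors $e_i=y_i-y_0$, $1\le i\le\kappa+1$, are
bounded and span a parallelepiped of $(\kappa+1)$-volume at least $\sigma^{\kappa+1}$. The
smallest singular value of the matrix with columns $e_i$ is therefore at least
$c\sigma^{\kappa+1}$. Let $H$ be their span, and let $z,z'\in\bigcap_iS_{y_i}$. For each $i$
we have $\big||z-y_i|^2-|z'-y_i|^2\big|\le C\rho$. Subtracting the relation for $i=0$ gives
$|\langle z-z',e_i\rangle|\le C\rho$. Write $z-y_0=w+v$ and $z'-y_0=w'+v'$, with $w,w'\in H$
and $v,v'\in H^\perp$. Then
\[|w-w'|\le C\rho\,\sigma^{-\kappa-1}=C\sigma^2.\]
The relation for $i=0$ now yields $\big||v|^2-|v'|^2\big|\le C\sigma^2$, and hence
$\big||v|-|v'|\big|\le C\sigma$. Keeping $z'$ fixed, we see that the whole intersection lies
within $C\sigma$ of the sphere
\[y_0+w'+\{v\in H^\perp:|v|=|v'|\},\]
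which may be a point. Its dimension is at most $N-\kappa-2\le\kappa$. By \eqref{eq:nbhd}, the
integrand in \eqref{eq:KST} is $O(\sigma^{d-\kappa})$. This proves the first assertion.

The second follows from Markov's inequality and the Borel--Cantelli lemma along
$\rho=2^{-j}$, since $M_\rho$ is monotone in $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)--(iv)]
In each case we verify the condition in (i).

(ii) Let $y\in W$ satisfy \eqref{eq:BS}. Choose $0<d<\ld(y)$ and $\beta$ with
$1/d<\beta<p-1/2$, and write $\beta d=1+3\eps$. For small $R$ and $r\le R$ we have
$m_r^\beta\le R^{1+3\eps}$. By Fubini's theorem and \eqref{eq:BS},
\[\int_{R/2}^R\nu\big(B_r\setminus B_{r-R^{1+3\eps}}\big)\,dr
\le R^{1+3\eps}m_R\le R^{1+2\eps}m_{R/2}.\]
So the radii $r\in(R/2,R]$ for which the integrand exceeds $R^\eps m_r$ form a set of length
at most $R^{1+\eps}$. Removing these sets for all small $R=2^{-j}$ leaves a $\beta$-thin set
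of density one.

(iii) If $\nu$ is absolutely continuous, almost every $y$ is a Lebesgue point at which the
density is positive. At such a point $m_r\asymp r^N$, and an annulus of width $o(r)$ has
measure $o(r^N)$. Any $\beta\in(1/N,p-1/2)$ will do.

For the remaining cases we localize, as in \cite{BuS}. For rational $d>0$ and an integer
$j\ge1$, consider the compact set
\[F=\{z:|z|\le j,\ \nu(B(z,s))\le s^d\text{ for all }0<s\le1/j\}\]
and the measure $\lambda=\nu|_F$. Then $\lambda(B(z,s))\le C_0s^d$ for all $z$ and $s$. Every
$y$ with $\ld(y)>d$ belongs to $F$ when $j$ is large. By \eqref{eq:diff},
$\nu(B_r\setminus F)=o(m_r)$ for almost every $y\in F$. It is therefore enough to show that
$\lambda(B_r\setminus B_{r-m_r^\beta})=o(m_r)$ for a suitable $d<\ld(y)$ and $\beta<p-1/2$.

If $N=1$, the annulus is covered by two intervals of length $m_r^\beta$, so its
$\lambda$-measure is $O(m_r^{\beta d})$. By \eqref{eq:p} we can arrange that $\beta d>1$.

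(iv) By (iii) we may assume that $N\ge2$. The hypothesis allows us to choose a rational
$d\in(\kappa,\ld(y))$, $\beta<p-1/2$ and $a'<a$ with $\beta a'>1$, where $a$ is as in
Lemma~\ref{lem:ann}. The annulus is contained in $S(y,r,2m_r^\beta)$. For almost every
$y\in F$ its $\lambda$-measure is thus $O(m_r^{\beta a'})=o(m_r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We apply Theorem~\ref{th:main} for every integer $p\ge1$. The first assertion follows from
(iv). For the second, take $0<d<\ld(y)$ and $\beta>1/d$ with $a\beta>1+b/d$. For small $r$ we
have $m_r\le r^d$, so $m_r^\beta<r$, and \eqref{eq:I} gives
$\nu(B_r\setminus B_{r-m_r^\beta})\le m_r^{a\beta-b/d}=o(m_r)$. Hence (i) applies.
\end{proof}

\section{Proof of the optimality results}\label{sec:opt}

\subsection{The rate of mixing}
We build a process in which a slowly changing random environment forbids many small cubes. A
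Lipschitz function hardly detects this, because the effects of different cubes cancel. The
same cancellation gives the rate $n^{-1/2-1/d}$ in randomized integration of Lipschitz
functions \cite{Ba}.

\begin{proof}[Proof of Theorem~\ref{th:rate}]
\emph{Construction.} Let $\mathcal A=\{0,1\}^N$ and $\alpha=2^{-N/d}\le1/2$. For a sequence
of digits $z_i\in\mathcal A$, put
\[\pi(z)=(1-\alpha)\sum_{i\ge1}\alpha^{i-1}z_i\in[0,1]^N.\]
Let $\nu$ be the law of $\pi(z)$ when the digits are independent and uniform. It is
$d$-regular, and it is Lebesgue measure if $d=N$. The words of length $n$ correspond to closed
cubes of side $\alpha^n$ with disjoint interiors. For $j\ge1$ let
\[a_j=4^j,\qquad r_j=\alpha^{a_j+3}/2,\qquad\delta_j=c\,2^{-Na_j},\]
where $c>0$ is so small that $\nu(B(y,r_j))\ge4\delta_j$ for all $j$ and all $y$ in the
support of $\nu$.

A \emph{table of level $j$} is a map $\xi_j:\mathcal A^{a_j}\to\mathcal A$. At time $0$ we
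draw one table of each level, with all entries independent and uniform. At each time $n\ge1$,
the table of level $j$ is redrawn afresh with probability $\delta_j$, independently of
everything else. Let $\xi(n)=(\xi_j(n))_j$ be the tables at time $n$. We put $Y_n=\pi(z)$,
where
\[z_{a_j+1}=\xi_j(n)(z_1,\dots,z_{a_j})\qquad(j\ge1),\]
and where the other digits, called free, are uniform and are drawn independently for each
$n$.

The process $(Y_n)_{n\ge0}$ is stationary. Let $\mu$ be its law on $X=([0,1]^N)^\N$, with the
metric $\sum_{n\ge0}2^{-n}|y_n-y_n'|$. Let $T$ be the shift and $f$ the coordinate of index
$0$. Each digit of $Y_0$ is uniform given the preceding ones, so $f_*\mu=\nu$. Given all the
tables, the $Y_n$ are independent with non-atomic laws, so $f$ is aperiodic.

\emph{Decay of correlations.} Let $\psi$ be $1$-Lipschitz and $|\varphi|\le1$, and put
$\Phi=\varphi((Y_i)_{i\ge n})$. At the cost of an error $O(2^{-n})$, we may assume that $\psi$
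depends only on $Y_0,\dots,Y_{n-1}$. Let $\mathcal G$ be the $\sigma$-algebra generated by the
redrawing times up to time $n$, and let $F=\E(\psi\mid\mathcal G,\xi(n))$. Given $\mathcal G$
and $\xi(n)$, the variables $\psi$ and $\Phi$ are independent. Also $\Phi$ is independent of
$\mathcal G$. Hence
\begin{equation}\label{eq:var}
|\Cov(\psi,\Phi)|=\big|\E\big[(F-\E(F\mid\mathcal G))\Phi\big]\big|
\le\E\sqrt{\Var(F\mid\mathcal G)}.
\end{equation}

Condition on $\mathcal G$. Let $t_j\in[0,n]$ be the time at which the table $\xi_j(n)$ was
drawn. The entries of $\xi(n)$ are independent of each other and of all discarded tables.
Change the entry of $\xi_j(n)$ at one word $w$, keeping the free digits and all other entries.
This affects $Y_i$ only if $i\ge t_j$ and the digits of $Y_i$ begin with $w$. At least $a_j-j$
of the first $a_j$ digits are free, so the latter event has probability at most
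$2^{-N(a_j-j)}$, whatever the tables. When it occurs, $Y_i$ moves by at most
$\sqrt N\alpha^{a_j}$. Thus $F$ changes by at most
\[\Delta_j=C\,2^{-t_j}\,2^{-N(a_j-j)}\,2^{-Na_j/d}.\]
Revealing the entries one at a time gives a martingale converging to $F$, in which the
increment due to an entry of level $j$ is bounded by $\Delta_j$. By orthogonality of the
increments,
\[\sqrt{\Var(F\mid\mathcal G)}\le\Big(\sum_j2^{Na_j}\Delta_j^2\Big)^{1/2}
\le C\sum_j2^{-t_j}\,2^{Nj}\,2^{-Na_j(\frac12+\frac1d)}.\]
Since $\delta_j\le1/4$, for every $p>0$ we have
\[\E2^{-t_j}\le2^{-n/2}+(1-\delta_j)^{n/2}\le2e^{-n\delta_j/2}\le C_p(n\delta_j)^{-p}.\]
So \eqref{eq:var} is at most $Cn^{-p}\sum_j2^{Nj}2^{-Na_j(\frac12+\frac1d-p)}$. The series
converges when $p<\frac12+\frac1d$.

\emph{Hitting times.} For $\nu$-almost every $y=\pi(z)$ there are infinitely many $j$ with
$z_{a_j+2}=(0,\dots,0)$ and $z_{a_j+3}=(1,\dots,1)$. For such a $j$, the ball $B(y,2r_j)$ lies
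in the interior of the cube of the word $z_1\dots z_{a_j+1}$. Let $r\in[r_j,2r_j]$, so that
$1/m_r\le1/(4\delta_j)$. With probability at least $1/2$ we have
$\xi_j(0)(z_1,\dots,z_{a_j})\ne z_{a_j+1}$. Independently, with probability at least $3/4$,
this table is not redrawn up to time $1/(4\delta_j)$. When both events occur,
$\tau_r>1/m_r$.
\end{proof}

\subsection{The dimension}
In $\R^{2\kappa+1}$ one can place a $\kappa$-plane and a $\kappa$-sphere so that each point of
the plane is equidistant from all points of the sphere. This is a variant of Lenz's
configuration, see \cite{Er}. We insert it at infinitely many scales, and we deform the sphere
very slightly so that a ball selects an almost invariant part of it. For the maximum norm,
measures concentrated on thin annuli were constructed in \cite{BuS}.

\begin{proof}[Proof of Theorem~\ref{th:dim}]
Since $2\kappa+1\le N$, it suffices to construct $f$ with values in
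$\R^\kappa\times\R^\kappa\times\R$. Let $X$ be the space of sequences $(x_i)_{i\ge1}$ in
$\{0,1\}^\kappa$, with the shift $T$ and the uniform Bernoulli measure $\mu$. Two sequences
whose longest common prefix has length $n$ are at distance $2^{-n}$. Correlations decay like
$2^{-n}$. The map $\pi(x)=\sum_i2^{-i}x_i$ is Lipschitz and sends $\mu$ to Lebesgue measure on
$[0,1]^\kappa$. Fix a cylinder $P$ of length $3$, so that $\mu(P)\le1/8$.

\emph{Construction.} Start with $n_0=0$, $f_0=(\pi,0,0)$ and $n_1=1$. Given $n_j$ and
$f_{j-1}$, put $\ell_j=2^{-n_j}$ and $H_j=2\ell_j^{-\kappa}$. Choose a set $E_j$ of measure
$1/2$, depending only on the coordinates in some finite interval $(H_j+3,L_j]$, such that
\begin{equation}\label{eq:E}
\mu(T^ix\notin E_j\text{ for }1\le i\le H_j)\ge\tfrac12-\tfrac1j.
\end{equation}
For instance, take the event that most of the symbols in a window of odd length have first bit
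$1$. Then $\mu(E_j\triangle T^{-1}E_j)$ tends to $0$ as the window grows, which gives
\eqref{eq:E}. Put $\eps_j=2^{-L_j}$, so that $\eps_j1_{X\setminus E_j}$ is $1$-Lipschitz, and
define
\[\Gamma_j(x)=\begin{cases}(\pi x,\ \pi x,\ 0)&\text{if }x\in P,\\[2pt]
\Big(\pi x,\ -\pi x,\ \sqrt{4\kappa+\eps_j1_{X\setminus E_j}(x)-2|\pi x|^2}\,\Big)
&\text{if }x\notin P.\end{cases}\]
We have $|\Gamma_j|\le3\kappa$. The quantity under the root is at least $2\kappa$, so the
Lipschitz constants of $f_0$ and of the $\Gamma_j$ are bounded by a number $C_1$ depending
only on $\kappa$.

On a cylinder $Z$ of length $n_j$ we have $\pi=\ell_j(b_Z+\pi\circ T^{n_j})$, where the
vectors $b_Z\in\Z^\kappa$ are distinct. Pick a point $(u,v,w)\in f_{j-1}(Z)$. Let $v'$ be a
point of $10\kappa\ell_j(b_Z+10\kappa\Z^\kappa)$ nearest to $v$, and put
\[c_Z=(\ell_jb_Z,v',w),\qquad f_j=c_Z+\ell_j\,\Gamma_j\circ T^{n_j}\quad\text{on }Z.\]
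The first component of $f_j$ is $\pi$, and $f_j$ is $C_1$-Lipschitz on each $Z$. The same is
true of $f_{j-1}$, so $\|f_j-f_{j-1}\|_\infty\le C_2\ell_j$ with $C_2$ depending only on
$\kappa$. The points $c_Z$ are $10\kappa\ell_j$-separated: use the first component if
$b_Z\equiv b_{Z'}\pmod{10\kappa}$, and the second otherwise. Hence
\begin{equation}\label{eq:sep}
\operatorname{dist}(f_j(Z),f_j(Z'))\ge4\kappa\ell_j\qquad(Z\ne Z').
\end{equation}
To end the step, choose $n_{j+1}\ge n_j+3$ so large that
$4C_2\ell_{j+1}<\eps_j\ell_j/(14\kappa)$.

The maps $f_j$ converge uniformly to a map $f$, and
\begin{equation}\label{eq:close}
2\|f-f_j\|_\infty\le4C_2\ell_{j+1}<\frac{\eps_j\ell_j}{14\kappa}\qquad(j\ge1).
\end{equation}
The first inequality also holds for $j=0$. If $x,x'$ are at distance $2^{-n}$ with
$n_j\le n<n_{j+1}$, comparison with $f_j$ gives $|f(x)-f(x')|\le(C_1+4C_2)2^{-n}$. Thus $f$ is
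Lipschitz, and so $\nu(B(f(x),r))\ge cr^\kappa$ for $r\le1$. The first component of $f$ is
$\pi$. This gives $\nu(B(y,r))\le(2r)^\kappa$, and it shows that $f$ is aperiodic.

\emph{Hitting times.} For almost every $x\in X$ there are infinitely many $j$ with
$T^{n_j}x\in P$, since these events are independent. Fix such $x$ and $j$. Let $y=f(x)$ and
$\bar x=T^{n_j}x$, let $Z$ be the cylinder of length $n_j$ containing $x$, and define $R>0$ by
\[R^2=2|\pi\bar x|^2+4\kappa+\eps_j/2.\]
Then $R\le3\kappa$. For $x'\notin P$, the vectors $\Gamma_j(\bar x)$ and $\Gamma_j(x')$ are
orthogonal, so
\[|\Gamma_j(x')-\Gamma_j(\bar x)|^2=\begin{cases}R^2-\eps_j/2&\text{if }x'\in E_j,\\
R^2+\eps_j/2&\text{if }x'\notin E_j.\end{cases}\]
For $x'\in P$ the squared distance is at most $2\kappa\le R^2-\eps_j/2$. In every case the
distance differs from $R$ by at least $\eps_j/(14\kappa)$. Taking $r=R\ell_j$, we deduce from
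\eqref{eq:sep} and \eqref{eq:close} that
\[f^{-1}B(y,r)=Z\cap T^{-n_j}(P\cup E_j).\]
In particular $m_r\ge\ell_j^\kappa/2=1/H_j$.

Consider the two events
\[\{x':T^ix'\notin Z\cap T^{-n_j}P\text{ for }1\le i\le H_j\},\qquad
\{x':T^{n_j+i}x'\notin E_j\text{ for }1\le i\le H_j\}.\]
The first has measure at least $1-H_j\ell_j^\kappa/8=3/4$ and depends on the coordinates up to
$n_j+H_j+3$. The second depends on later coordinates, and has measure at least $1/2-1/j$ by
\eqref{eq:E}. On their intersection $\tau_r>H_j\ge1/m_r$. Therefore
$\mu(\tau_r>1/m_r)\ge\frac34(\frac12-\frac1j)$, and we let $j\to\infty$.
\end{proof}

\section{Proof of the Poisson law for random dynamical systems}\label{sec:proofrds}

\begin{proof}[Proof of Theorem~\ref{th:rds}]
Following \cite{R}, we observe the skew product through $f(\omega,x)=x$. Then
$Y_n=T^n_\omega x$ and $f_*\mu=\nu$, and random-aperiodicity says that $K=0$ almost surely. A
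bounded $\F_n$-measurable function $\Psi$ has the form $\varphi\circ S^n$ with the same bound.
So the assumed decay gives alternative b) of $(H_p)$.

In the i.i.d.\ case, $(Y_n)$ is a stationary Markov chain. Hence
$\E(\Psi\mid Y_0,\dots,Y_n)=\varphi(Y_n)$ for a function $\varphi$ on $M$ with
$|\varphi|\le\|\Psi\|_\infty$. It follows that
$\Cov(\phi(Y_0),\Psi)=\Cov(\phi(Y_0),\varphi(Y_n))$, and b) holds again.

In both cases Theorem~\ref{th:main} applies with $q_0=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} N.~S. Bakhvalov, \emph{On the approximate calculation of multiple integrals},
J. Complexity 31 (2015), 502--516 (Russian original, 1959).

\bibitem{BaS} L.~Barreira and B.~Saussol, \emph{Hausdorff dimension of measures via Poincar\'e
recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{Bo} M.~Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113
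(1993), 617--631.

\bibitem{BuS} Z.~Buczolich and S.~Seuret, \emph{Measures, annuli and dimensions},
arXiv:2111.09379.

\bibitem{CFVY} Th.~Caby, D.~Faranda, S.~Vaienti and P.~Yiou, \emph{Extreme value distributions
of observation recurrences}, arXiv:2002.10873.

\bibitem{CC} J.-R. Chazottes and P.~Collet, \emph{Poisson approximation for the number of
visits to balls in nonuniformly hyperbolic dynamical systems}, arXiv:1007.0171.

\bibitem{Er} P.~Erd\H{o}s, \emph{On sets of distances of $n$ points in Euclidean space},
Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 5 (1960), 165--169.

\bibitem{GRS} S.~Galatolo, J.~Rousseau and B.~Saussol, \emph{Skew products, quantitative
recurrence, shrinking targets and decay of correlations}, Ergodic Theory Dynam. Systems 35
(2015), 1814--1845.

\bibitem{HRY} N.~Haydn, J.~Rousseau and F.~Yang, \emph{Exponential law for random maps on
compact manifolds}, arXiv:1705.05869.

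\bibitem{HV} N.~Haydn and S.~Vaienti, \emph{Limiting entry times distribution for arbitrary
null sets}, arXiv:1904.08733.

\bibitem{HY} N.~Haydn and F.~Yang, \emph{Poisson law for returns of maps on compact
manifolds}, arXiv:1602.01923.

\bibitem{HSV} M.~Hirata, B.~Saussol and S.~Vaienti, \emph{Statistics of return times: a
general framework and new applications}, Comm. Math. Phys. 206 (1999), 33--55.

\bibitem{Ka} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, \emph{On a problem of
K.~Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem{MR} P.~Marie and J.~Rousseau, \emph{Recurrence for random dynamical systems},
arXiv:0906.4847.

\bibitem{Ma} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge
University Press, 1995.

\bibitem{PUZ} {\L}.~Pawelec, M.~Urba\'nski and A.~Zdunik, \emph{Thin annuli property and
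exponential distribution of return times for weakly Markov systems}, arXiv:1605.06917.

\bibitem{PS} F.~P\`ene and B.~Saussol, \emph{Poisson law for some nonuniformly hyperbolic
dynamical systems with polynomial rate of mixing}, Ergodic Theory Dynam. Systems 36 (2016),
2602--2626.

\bibitem{R} J.~Rousseau, \emph{Hitting time statistics for observations of dynamical systems},
Nonlinearity 27 (2014), 2377--2392.

\bibitem{RS} J.~Rousseau and B.~Saussol, \emph{Poincar\'e recurrence for observations}, Trans.
Amer. Math. Soc. 362 (2010), 5845--5859.

\bibitem{S} B.~Saussol, \emph{An introduction to quantitative Poincar\'e recurrence in
dynamical systems}, Rev. Math. Phys. 21 (2009), 949--979.

\end{thebibliography}

\end{document}
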